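\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\K}{K_{n,p,q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\title{\bfseries A short proof of the classification of isolated singularities for the quasilinear Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<n$ and $n(p-1)/(n-p)<q<np/(n-p)-1$. Xu and Yang recently proved that a nonnegative weak solution of
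\[
-\Delta_pu=u^q\quad\text{in }B_1\setminus\{0\}
\]
either extends across the origin or is asymptotic to the explicit singular solution $\K|x|^{-p/(q+1-p)}$. We give a short proof of their theorem that uses neither symmetrization nor moving planes. The minimum of a blow-up limit over the segments bisected orthogonally by a fixed hyperplane is a monotone supersolution. The divergence of its translation flux is therefore a nonnegative measure, and this measure has total mass zero. It follows that the gradients at the two ends of a chord of a level set are mirror images of each other, which forces radial symmetry.
\end{abstract}

\section{Introduction}
We consider nonnegative weak solutions of
\begin{equation}\label{eq:main}
 -\Delta_pu=u^q\quad\text{in }B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$, $1<p<n$, and $q$ lies strictly between the Serrin and Sobolev exponents:
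\begin{equation}\label{eq:range}
 \frac{n(p-1)}{n-p}<q<\frac{np}{n-p}-1.
\end{equation}
The model singularity is the scale-invariant solution
\begin{equation}\label{eq:profile}
 \Phi(x)=\K|x|^{-\alpha},\qquad
 \alpha=\frac{p}{q+1-p},\qquad
 \K^{q+1-p}=\alpha^{p-1}\bigl(n-p-(p-1)\alpha\bigr).
\end{equation}

When $p=2$, Gidas and Spruck~\cite{GS} showed that every nonremovable singularity in the range \eqref{eq:range} behaves like $\Phi$. Smaller exponents were treated by Lions~\cite{Lions}, the Serrin exponent by Aviles~\cite{Aviles}, and the Sobolev exponent by Caffarelli, Gidas and Spruck~\cite{CGS}.

For general $p$, Guedda and V\'eron~\cite{GV} described the radial solutions, and Bidaut-V\'eron~\cite{BV} described all solutions below the Serrin exponent. The Serrin exponent is studied in~\cite{MZ,XYSerrin} and the Sobolev exponent in~\cite{Yang}. In the range \eqref{eq:range}, Lin and Ma~\cite{LM} proved the rigidity of homogeneous solutions. Esposito, Muglia, Sciunzi and Vuono~\cite{EMSV} classified the solutions in $\R^n\setminus\{0\}$ that satisfy an integrability condition at infinity, which $\Phi$ fails. The local problem in this range was settled by Xu and Yang~\cite{XY}, and our aim is to simplify their proof.

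By a \emph{solution} in an open set $\Omega$ we mean a function $0\le u\in W^{1,p}_{\loc}(\Omega)$ with
\[
 \int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dd x=\int_\Omega u^q\varphi\dd x
 \qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
We call the singularity of a solution of \eqref{eq:main} \emph{removable} if the solution extends to a locally bounded solution in $B_1$.

\begin{theorem}[Xu--Yang~\cite{XY}]\label{thm:main}
Let $1<p<n$, let $q$ satisfy \eqref{eq:range}, and let $u$ be a solution of \eqref{eq:main}. Then precisely one of the following is true.
\begin{enumerate}
\item The singularity of $u$ is removable.
\item $r^\alpha u(r\,\cdot)\to\Phi$ in $C^1_{\loc}(\R^n\setminus\{0\})$ as $r\downarrow0$. In particular, $|x|^\alpha u(x)\to\K$ as $x\to0$.
\end{enumerate}
\end{theorem}

The main difficulty is to show that a blow-up limit $U$, which is a solution in $\R^n\setminus\{0\}$, is radial. The proof in~\cite{XY} constructs a variant of Brock's continuous Steiner symmetrization~\cite{Brock95,Brock00} that does not move the high superlevel sets. It establishes a P\'olya--Szeg\H{o} inequality and a strict energy decrease for this flow, and then applies Brock's structure theorem for locally symmetric functions. We replace all of this by the study of one explicit function,
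\[
 w(y,h)=\min_{|t-\lambda|\le h}U(y,t),\qquad y\in\R^{n-1},\ h>0.
\]
It is a supersolution and it is nonincreasing in $h$. Hence $\partial_hw\,(\Delta_pw+w^q)\ge0$. This product is the divergence of the flux associated with translations in $h$. On $\{h=0\}$ the normal flux of $w$ equals that of $U$, and no flux escapes to infinity, so the divergence vanishes. Thus $w$ has no corner at which it is strictly decreasing in $h$. In terms of $U$, the gradients at the ends of a chord of a level set are reflections of each other. An elementary argument then shows that the level sets are concentric spheres.

The second difficulty is to separate the two alternatives. Our symmetry argument needs no power lower bound on $U$, so we do not have to prove a two-sided estimate for $u$ first. It is enough to remove the singularity when $u=o(|x|^{-\alpha})$, and one family of barriers does this.

Several ingredients come from earlier work. The blow-up scheme, the radial energy \eqref{eq:energy} and the idea of a barrier with two terms are taken from~\cite{XY}. We move the barrier as in Serrin's sweeping principle, in place of using Picone's inequality. The reflection property of Proposition~\ref{prop:reflection} is Brock's notion of local symmetry. The passage from it to spheres is also his idea~\cite[Theorem~6.1]{Brock00}, and we prove the case we need directly. The flux is a column of the classical stress-energy tensor; its conservation across hyperplanes is the Hamiltonian identity of Gui~\cite{Gui}. Infima of solutions are familiar from Perron's method~\cite{HKM}, and we differentiate them as in Danskin~\cite{Danskin}. The final step in Proposition~\ref{prop:reflection} is a Weierstrass--Erdmann corner condition. What appears to be new is the use of $w$ together with the flux inequality.

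Section~\ref{sec:prelim} states the classical results that we quote, all of which predate the work on Theorem~\ref{thm:main}. Section~\ref{sec:removability} treats removability, and Section~\ref{sec:segments} proves the reflection property. Section~\ref{sec:rigidity} deduces radial symmetry and proves the theorem. The letter $C$ stands for positive constants whose value may vary.

\section{Preliminaries}\label{sec:prelim}
We write
\[
 A(\xi)=|\xi|^{p-2}\xi,\qquad L(\xi)=\frac{|\xi|^p}{p},\qquad F(s)=\frac{s^{q+1}}{q+1}.
\]
The two inequalities in \eqref{eq:range} are equivalent to
\[
 \beta:=n-p-(p-1)\alpha>0,\qquad \delta:=\alpha-\beta>0.
\]
We will use the identities
\[
 \alpha q=(p-1)\alpha+p,\qquad \alpha(q+1)=p(\alpha+1)=n+\delta,\qquad \K^{q+1-p}=\beta\alpha^{p-1}.
\]
A \emph{supersolution} is a locally Lipschitz function $v\ge0$ such that
$\int A(\nabla v)\cdot\nabla\varphi\ge\int v^q\varphi$ for all compactly supported Lipschitz functions $\varphi\ge0$.

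The following facts are the only external input.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{P:reg} \emph{Regularity.} A solution $v$ is locally bounded by~\cite[Theorem~1]{Serrin}, since $v^{q+1-p}\in L^t_{\loc}$ for some $t>n/p$. A bound for $|v|+|\Delta_pv|$ in an open set gives a $C^{1,\eta}$ bound on each compact subset, for some $\eta>0$~\cite{DiB,Tolksdorf}. Where $v>0$ and $\nabla v\ne0$, a solution is $C^2$ by uniformly elliptic theory~\cite{GT}.
\item\label{P:SZ} \emph{Universal estimate.} Every solution in a ball $B_R(x)$ satisfies $v(x)\le C(n,p,q)R^{-\alpha}$. This is~\cite[Theorem~IV(b)]{SZ} after scaling. In particular, the only solution in $\R^n$ is zero.
\item\label{P:Harnack} \emph{Harnack's inequality}~\cite{Serrin,Trudinger}. Let $v\le M$ be a solution in a connected open set $\Omega$, and let $D\subset\Omega$ be compact. Then $\max_Dv\le C\min_Dv$, where $C=C(n,p,q,M,D,\Omega)$.
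\item\label{P:Hopf} \emph{Minimum principle and Hopf's lemma}~\cite{HKM,Vazquez}. Let $v$ be a solution near the closure of a bounded open set $\Omega$. Then $v\ge\min_{\partial\Omega}v$ in $\Omega$. If $\Omega$ is a ball, $x_0\in\partial\Omega$ and $v>v(x_0)$ in $\Omega$, then $\nabla v(x_0)\neq0$.
\end{enumerate}

The equation is invariant under the scaling $u_r(x)=r^\alpha u(rx)$. If $u$ solves \eqref{eq:main}, then by \ref{P:SZ} and \ref{P:reg} every sequence $r_j\downarrow0$ has a subsequence along which $u_{r_j}$ converges in $C^1_{\loc}(\R^n\setminus\{0\})$. We call the limits \emph{blow-up limits} of $u$. They are solutions in $\R^n\setminus\{0\}$. The same two facts, applied to $U_r$, show that every solution $U$ in $\R^n\setminus\{0\}$ satisfies
\begin{equation}\label{eq:bounds}
 U(x)\le C|x|^{-\alpha},\qquad |\nabla U(x)|\le C|x|^{-\alpha-1}\qquad(x\ne0).
\end{equation}

\section{Removability of the singularity}\label{sec:removability}

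\begin{proposition}\label{prop:removable}
Let $u$ be a solution in a punctured neighborhood of the origin. If $|x|^\alpha u(x)\to0$ as $x\to0$, then $u$ is bounded near the origin and extends to a solution across it.
\end{proposition}

\begin{proof}
Fix $\kappa>0$ with $2^q\kappa^{q+1-p}<\beta\alpha^{p-1}$. For $0<\eps\le\kappa$ and $\sigma\ge0$, put
\[
 \psi_\sigma=\kappa(r+\sigma)^{-\alpha}+\eps r^{-\alpha},\qquad r=|x|.
\]
At a given radius, let $m=k(r+\sigma')^{-\alpha}$ be the larger of the two summands, so that $k\le\kappa$ and $\sigma'\in\{0,\sigma\}$. Since $\psi_\sigma''\le(\alpha+1)|\psi_\sigma'|/r$ and $|\psi_\sigma'|\ge\alpha k(r+\sigma')^{-\alpha-1}$, we have
\begin{equation}\label{eq:barrier}
\begin{aligned}
 -\Delta_p\psi_\sigma
 &=|\psi_\sigma'|^{p-2}\Bigl(\frac{n-1}{r}|\psi_\sigma'|-(p-1)\psi_\sigma''\Bigr)
 \ge\frac{\beta|\psi_\sigma'|^{p-1}}{r}\\
 &\ge\beta\alpha^{p-1}k^{p-1-q}m^q>(2m)^q\ge\psi_\sigma^q.
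\end{aligned}
\end{equation}

Choose $R>0$ such that $u<\kappa r^{-\alpha}$ for $0<r\le R$. Then choose $\tau>0$ such that $u<\kappa(R+\tau)^{-\alpha}$ on $\partial B_R$. Neither choice depends on $\eps$. We have $u<\psi_0$ for $0<r\le R$. Moreover, $u<\psi_\sigma$ on $\partial B_R$ and near the origin, uniformly in $\sigma\in[0,\tau]$.

If $u<\psi_\tau$ failed somewhere in $B_R\setminus\{0\}$, some $\psi_\sigma$ would therefore touch $u$ from above at a point of $B_R\setminus\{0\}$. There $u=\psi_\sigma>0$ and $\nabla u=\nabla\psi_\sigma\ne0$, so $u$ is $C^2$ nearby and $D^2u\le D^2\psi_\sigma$ at the point. This gives $\psi_\sigma^q=-\Delta_pu\ge-\Delta_p\psi_\sigma$, against \eqref{eq:barrier}. Hence $u<\psi_\tau$, and letting $\eps\downarrow0$ gives $u\le\kappa\tau^{-\alpha}$ in $B_R\setminus\{0\}$.

Applying \ref{P:reg} to $u(r\,\cdot)$ on a fixed annulus, we get $|\nabla u|\le C/|x|$ near the origin. Thus $\nabla u\in L^p$ there, as $p<n$. Multiply a test function by a standard cutoff that vanishes in $B_\rho$ and equals one outside $B_{2\rho}$. The gradient of the cutoff contributes $O(\rho^{n-1})$ to the definition of the weak gradient and $O(\rho^{n-p})$ to the weak equation. Letting $\rho\downarrow0$ finishes the proof.
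\end{proof}

\begin{lemma}\label{lem:pole}
If $U\not\equiv0$ is a solution in $\R^n\setminus\{0\}$, then $U>0$ and $U(x)\to\infty$ as $x\to0$.
\end{lemma}

\begin{proof}
Positivity follows from \ref{P:Harnack}. If $U$ were bounded near the origin, it would extend to a solution in $\R^n$ by Proposition~\ref{prop:removable}, and vanish by \ref{P:SZ}. So $\max_{\partial B_{r_j}}U\to\infty$ along some sequence $r_j\downarrow0$. By \eqref{eq:bounds} and \ref{P:Harnack} for $U_{r_j}$, also $\min_{\partial B_{r_j}}U\to\infty$. Now apply the minimum principle between consecutive spheres.
\end{proof}

\section{The minimum over segments}\label{sec:segments}
Throughout this section $U\not\equiv0$ is a solution in $\R^n\setminus\{0\}$. We set $U(0)=\infty$, so that $U\colon\R^n\to(0,\infty]$ is continuous by Lemma~\ref{lem:pole}. Points of the half-space $H=\R^{n-1}\times(0,\infty)$ are written $x=(y,h)$. For a locally Lipschitz function $v\ge0$, define the flux
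\[
 J[v]=\partial_nv\,A(\nabla v)+\bigl(F(v)-L(\nabla v)\bigr)e_n .
\]
Formally, $\diver J[v]=\partial_nv\,(\Delta_pv+v^q)$. The first lemma justifies what we need of this identity.

\begin{lemma}\label{lem:flux}
The following hold in the sense of distributions in $H$.
\begin{enumerate}
\item If $v$ is a supersolution and $\partial_nv\le0$, then $\diver J[v]\ge0$.
\item If $v$ is a solution, then $\diver J[v]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(H)$, and write $D_\tau g(x)=(g(x-\tau e_n)-g(x))/\tau$ for small $\tau>0$. In case (i), $\varphi D_\tau v\ge0$ is an admissible test function. By the convexity of $L$, we have $A(\nabla v)\cdot\nabla D_\tau v\le D_\tau[L(\nabla v)]$. Hence
\[
 \int v^q\varphi\,D_\tau v\le\int D_\tau v\;A(\nabla v)\cdot\nabla\varphi+\int\varphi\,D_\tau[L(\nabla v)].
\]
In the last integral, move the difference quotient onto $\varphi$. Since $D_\tau v\to-\partial_nv$ boundedly and almost everywhere, letting $\tau\downarrow0$ gives
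\[
 \int F(v)\,\partial_n\varphi\le-\int\partial_nv\;A(\nabla v)\cdot\nabla\varphi+\int L(\nabla v)\,\partial_n\varphi .
\]
This says that $\int J[v]\cdot\nabla\varphi\le0$. In case (ii) the test function need not have a sign, so the same inequality holds. Translating in the opposite direction gives the reverse inequality.
\end{proof}

For $\lambda\ge0$, define
\[
 w(y,h)=w_\lambda(y,h)=\min_{|t-\lambda|\le h}U(y,t),\qquad (y,h)\in H.
\]
A value of $t$ attaining the minimum is called a \emph{minimizer} for $(y,h)$. The function $w$ is positive, continuous and nonincreasing in $h$. It is finite, because the two ends of a segment cannot both be the origin.

We need a local description of $w$. Fix $x_0=(y_0,h_0)\in H$. For $\frac34h_0<h<\frac32h_0$, the function $w$ is the minimum of the functions
\begin{equation}\label{eq:family}
 (y,h)\longmapsto U\bigl(y,\lambda\pm(h-\sigma)\bigr),\qquad 0\le\sigma\le\tfrac32h_0 .
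\end{equation}
Each of them is $U$ composed with an isometry, and so is a solution away from its pole. If $\rho$ is small, those whose pole lies in $B_{2\rho}(x_0)$ exceed $w$ on $\overline{B_\rho(x_0)}$, and we discard them. The others form a compact family $\mathcal F\subset C^1(\overline{B_\rho(x_0)})$ of solutions, and
\begin{equation}\label{eq:local}
 w=\min_{v\in\mathcal F}v\qquad\text{in }B_\rho(x_0).
\end{equation}
We say that $v\in\mathcal F$ is \emph{active} at $x$ if $v(x)=w(x)$.

\begin{lemma}\label{lem:envelope}
The function $w$ is a supersolution in $H$. If $w$ is differentiable at $(y,h)$, then for every minimizer $t$,
\begin{equation}\label{eq:gradient}
 \nabla w(y,h)=\bigl(\nabla_yU(y,t),\,-|\partial_nU(y,t)|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are local, so we use \eqref{eq:local}. It shows that $w$ is Lipschitz in $B_\rho(x_0)$. If $w$ is differentiable at $x$ and $v$ is active there, then $v-w$ has a minimum at $x$, so $\nabla w(x)=\nabla v(x)$. Together with $\partial_nw\le0$, this gives \eqref{eq:gradient}.

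The minimum of two supersolutions $f,g$ is a supersolution. Indeed, let $\theta=\min\{1,(g-f)_+/\eps\}$. Test the two inequalities with $\varphi\theta$ and $\varphi(1-\theta)$ respectively, and add them. Drop the term
$\varphi\,(A(\nabla f)-A(\nabla g))\cdot\nabla\theta\le0$, and let $\eps\downarrow0$.

Now let $(v_i)$ be dense in $\mathcal F$. The supersolutions $w^k=\min\{v_1,\dots,v_k\}$ are uniformly Lipschitz and converge uniformly to $w$. Let $x$ be a point where $w$ and all the $w^k$ are differentiable. Then $\nabla w^k(x)=\nabla v_{i_k}(x)$ for an index $i_k$ with $v_{i_k}(x)=w^k(x)$. Every cluster point of $(v_{i_k})$ in $\mathcal F$ is active at $x$, so $\nabla w^k(x)\to\nabla w(x)$. By dominated convergence, $w$ is a supersolution.
\end{proof}

\begin{lemma}\label{lem:conservation}
For every $\lambda\ge0$, we have $\diver J[w_\lambda]=0$ in $H$.
\end{lemma}

\begin{proof}
First let $\lambda>0$. Then $V(y,h)=U(y,\lambda+h)$ is a solution near $\overline H$. Put $X=J[w]-J[V]$. By Lemmas~\ref{lem:flux} and~\ref{lem:envelope},
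\[
 \mu:=\diver J[w]=\diver X
\]
is a nonnegative measure on $H$. We show that its mass is zero by estimating $X$ near $\partial H$ and near infinity. The pointwise statements below hold almost everywhere.

The component $J[v]\cdot e_n$ is a continuous function of $(v,\nabla v)$ that is even in $\partial_nv$. As $h\downarrow0$, all minimizers tend to $\lambda$. So \eqref{eq:gradient} gives
\begin{equation}\label{eq:bottom}
 X(y,h)\cdot e_n\to0\quad\text{as }h\downarrow0,\text{ locally uniformly in }y.
\end{equation}

Next let $|x|\ge2\lambda$. By \eqref{eq:bounds}, both $|J[V]|$ and $F(w)\le F(V)$ are at most $C|x|^{-n-\delta}$. If $\partial_nw(x)\ne0$, then by \eqref{eq:gradient} a minimizer must be an endpoint $\lambda\pm h$, and so $|\nabla w(x)|\le C|x|^{-\alpha-1}$. Hence $|\partial_nw\,A(\nabla w)|\le C|x|^{-n-\delta}$ in every case. The remaining term of $J[w]$ has a favorable sign, because $-L(\nabla w)\,e_n\cdot x\le0$ in $H$. Therefore
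\begin{equation}\label{eq:infinity}
 X\cdot\frac{x}{|x|}\le C|x|^{-n-\delta}\qquad(x\in H,\ |x|\ge2\lambda).
\end{equation}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge2\lambda$, take $\varphi=\chi(|x|/R)\bigl(1-\chi(h/\eps)\bigr)$. By \eqref{eq:infinity} and \eqref{eq:bottom},
\[
 \int\varphi\dd\mu=-\int X\cdot\nabla\varphi\dd x\le CR^{-1-\delta}+o(1)\qquad(\eps\downarrow0).
\]
Thus $\mu(H\cap B_R)\le CR^{-1-\delta}$. Letting $R\to\infty$ gives $\mu=0$.

For $\lambda=0$, take $\lambda_j\downarrow0$. Then $w_{\lambda_j}\to w_0$ locally uniformly in $H$. For $(y,h)$ in a compact subset of $H$, the minimizing points $(y,t)$ thus stay in a compact subset of $\R^n\setminus\{0\}$. Every cluster point of minimizers for $w_{\lambda_j}$ is a minimizer for $w_0$. By \eqref{eq:gradient}, $J[w_{\lambda_j}]\to J[w_0]$ almost everywhere and locally boundedly. Hence $\diver J[w_0]=0$.
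\end{proof}

\begin{proposition}\label{prop:reflection}
Let $a,b\in\R^n\setminus\{0\}$ be distinct, and let $e=(b-a)/|b-a|$. Suppose that $U(a)=U(b)$, that $U>U(a)$ on the open segment from $a$ to $b$, and that $\partial_eU(a)>0$. Then
\begin{equation}\label{eq:reflection}
 \nabla U(b)=\nabla U(a)-2\,\partial_eU(a)\,e .
\end{equation}
The segment is allowed to pass through the origin.
\end{proposition}

\begin{proof}
After a rotation, the two points are $(y_0,\lambda\pm h_0)$, in some order, with $\lambda\ge0$ and $h_0>0$. Use \eqref{eq:local} at $x_0=(y_0,h_0)$. By the hypothesis and \eqref{eq:family}, the only functions active at $x_0$ are $v_\pm(y,h)=U(y,\lambda\pm h)$. Put
\[
 \xi=\nabla v_+(x_0),\qquad \zeta=\nabla v_-(x_0).
\]
Then $\xi_n\le0$ and $\zeta_n\le0$, and at least one of these is negative. The claim \eqref{eq:reflection} says that $\xi=\zeta$. Suppose that $\xi\ne\zeta$.

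Fix $z\in\R^n$ with $\xi\cdot z<\zeta\cdot z$, and let $v_j\in\mathcal F$ be active at $x_0+z/j$. Any cluster point $v$ of $(v_j)$ is active at $x_0$. Since $v_j(x_0)\ge v_+(x_0)$, we have
\[
 v_j(x_0+z/j)-v_j(x_0)\le v_+(x_0+z/j)-v_+(x_0).
\]
Multiplying by $j$ and passing to the limit gives $\nabla v(x_0)\cdot z\le\xi\cdot z$, so $v=v_+$. Therefore $\nabla w(x_0+z/j)\to\xi$ for almost every $z$ in the half-space $\{\xi\cdot z<\zeta\cdot z\}$. In the same way, the limit is $\zeta$ in the opposite half-space.

By Lemma~\ref{lem:conservation}, the fields $z\mapsto J[w](x_0+z/j)$ are divergence free. They converge almost everywhere and locally boundedly to a field that is constant on each side of the hyperplane $(\xi-\zeta)^\perp$. The limit is divergence free, so its normal component does not jump:
\begin{align*}
 0&=\bigl[\xi_nA(\xi)-L(\xi)e_n-\zeta_nA(\zeta)+L(\zeta)e_n\bigr]\cdot(\xi-\zeta)\\
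  &=\xi_n\bigl[L(\zeta)-L(\xi)-A(\xi)\cdot(\zeta-\xi)\bigr]
   +\zeta_n\bigl[L(\xi)-L(\zeta)-A(\zeta)\cdot(\xi-\zeta)\bigr].
\end{align*}
Both brackets in the second line are positive, because $L$ is strictly convex and $A=\nabla L$. The second line is therefore negative, which is a contradiction.
\end{proof}

\section{Classification of the limiting solutions}\label{sec:rigidity}

\begin{proposition}\label{prop:radial}
Every solution $U\not\equiv0$ in $\R^n\setminus\{0\}$ is radial, and $U'(r)<0$ for all $r>0$.
\end{proposition}

\begin{proof}
As before, we set $U(0)=\infty$. The proof has two steps.

\smallskip\noindent
\textit{Step 1. For each $s>0$, the component $\Omega_s$ of $\{U>s\}$ containing the origin is a ball, and $\nabla U\ne0$ on $\partial\Omega_s$.}
Let $a$ be a point of $\{U\le s\}$ closest to the origin. Then $U(a)=s$ and $U>s$ in $B_{|a|}$. Apply Hopf's lemma in a smaller ball that is internally tangent at $a$ and avoids the origin. It gives $\nabla U(a)=k\nu$, where $\nu=-a/|a|$ and $k>0$.

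For a unit vector $e$ with $e\cdot\nu>0$, let $\ell(e)$ be the smallest $t>0$ with $U(a+te)=s$. It exists because $\partial_eU(a)>0$ and $U$ tends to zero at infinity. By Proposition~\ref{prop:reflection},
\begin{equation}\label{eq:chord}
 \nabla U\bigl(a+\ell(e)e\bigr)=k\bigl(\nu-2(\nu\cdot e)e\bigr).
\end{equation}
Thus the chord crosses the level $s$ transversally at both ends, and $U>s$ in between. By the implicit function theorem, $\ell$ is $C^1$ on the open hemisphere $\{e\cdot\nu>0\}$. Differentiate $U(a+\ell(e)e)=s$ along a tangent vector $\tau\perp e$ and use \eqref{eq:chord}. This gives
\[
 -(\nu\cdot e)\,\partial_\tau\ell+\ell\,(\nu\cdot\tau)=0 .
\]
So $\ell(e)/(\nu\cdot e)$ is a constant $2\rho$ on the hemisphere, which is connected. The open chords therefore fill the ball $B_\rho(a+\rho\nu)$, and their ends fill its boundary. Hence $U>s$ in this ball, while $U=s$ and $|\nabla U|=k$ on its boundary. The origin lies on the chord with direction $\nu$, so the ball is $\Omega_s$.

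\smallskip\noindent
\textit{Step 2. The balls $\Omega_s$ are centered at the origin.}
Fix a unit vector $e$, and let $t_\pm(s)$ be the smallest $t>0$ with $U(\pm te)=s$. The points $\pm t_\pm(s)e$ are the intersections of $\R e$ with $\partial\Omega_s$. By Step~1 these intersections are transversal, so $t_\pm$ are $C^1$ functions of $s$. Proposition~\ref{prop:reflection}, applied to the chord between the two points, gives
\[
 t_+'(s)=\frac1{\partial_eU(t_+e)}=-\frac1{\partial_eU(-t_-e)}=t_-'(s)<0 .
\]
By \eqref{eq:bounds}, $t_\pm(s)\to0$ as $s\to\infty$. Hence $t_+=t_-$ for every $e$, and $\Omega_s$ is centered at the origin. Its radius $t_+(s)$ tends to infinity as $s\downarrow0$, since $U$ has a positive minimum on each closed ball. So the spheres $\partial\Omega_s$ cover $\R^n\setminus\{0\}$, and the proposition follows.
\end{proof}

To identify the blow-up limits, we use the radial energy of~\cite{XY},
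\begin{equation}\label{eq:energy}
 \mathcal E(v,z)=\frac{p-1}{p}z^p-\alpha vz^{p-1}+F(v)+\frac{\delta\alpha^{p-1}}{p}v^p .
\end{equation}
For any solution $u$, radial or not, define
\[
 E_u(t)=\mathcal E\bigl(r^\alpha u(re_1),\,r^{\alpha+1}|\nabla u(re_1)|\bigr),\qquad r=e^{-t}.
\]
The zero solution has energy $0$, and $\Phi$ has the constant energy $E_*=\mathcal E(\K,\alpha\K)$.

\begin{lemma}\label{lem:energy}
Let $U\not\equiv0$ be a solution in $\R^n\setminus\{0\}$. Then $E_U$ is nonincreasing. If $E_U$ is constant on an open interval $I$, then $U(x)=\Phi(x)$ whenever $-\log|x|\in I$, and the constant is $E_*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:radial}, $U$ is radial and $\bigl(r^{n-1}(-U')^{p-1}\bigr)'=r^{n-1}U^q$. So the positive functions $v(t)=r^\alpha U(r)$ and $z(t)=-r^{\alpha+1}U'(r)$ are $C^1$ and satisfy
\[
 v'=z-\alpha v,\qquad (z^{p-1})'=\beta z^{p-1}-v^q .
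\]
Using $\delta=\alpha-\beta$, we obtain
\begin{align*}
 E_U'&=(z-\alpha v)(z^{p-1})'+\bigl(-\alpha z^{p-1}+v^q+\delta(\alpha v)^{p-1}\bigr)v'\\
 &=-\delta\bigl(z^{p-1}-(\alpha v)^{p-1}\bigr)(z-\alpha v)\le0 .
\end{align*}
If $E_U'=0$ on $I$, then $z=\alpha v$ there, so $v$ and $z$ are constant on $I$. The second equation becomes $v^q=\beta(\alpha v)^{p-1}$, that is, $v=\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $E_u$ is continuous, and it is bounded for large $t$. If $r_j=e^{-t_j}\to0$ and $u_{r_j}\to U$, then $E_u(t_j+\cdot)\to E_U$ locally uniformly on $\R$.

We claim that $E_u(t)$ converges as $t\to\infty$. If not, choose $c,c'$ with
\[
 \liminf_{t\to\infty}E_u<c<c'<\limsup_{t\to\infty}E_u,\qquad c\notin\{0,E_*\}.
\]
There are times $t_j<t_j'$, with $t_j\to\infty$, such that
\[
 E_u(t_j)=c,\qquad E_u(t_j')=c',\qquad E_u\ge c\ \text{ on }[t_j,t_j'].
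\]
Along a subsequence, $u_{r_j}\to U$ and $t_j'-t_j\to T\in[0,\infty]$. Since $E_U(0)=c\ne0$, we have $U\not\equiv0$, and Lemma~\ref{lem:energy} applies. If $T<\infty$, then $E_U(T)=c'>E_U(0)$, which contradicts monotonicity. If $T=\infty$, then $E_U\ge c=E_U(0)$ on $[0,\infty)$. So $E_U$ is constant there and $c=E_*$, again a contradiction. This proves the claim.

Every blow-up limit thus has constant energy, and so equals $0$ or $\Phi$ by Lemma~\ref{lem:energy}. The continuous function $r\mapsto r^\alpha u(re_1)$ then has no cluster values at $r=0$ other than $0$ and $\K$, so it converges to one of them. Hence the blow-up limit is unique, and by compactness the whole family $u_r$ converges to it in $C^1_{\loc}(\R^n\setminus\{0\})$.

If the limit is $\Phi$, then (ii) holds. If it is zero, then $|x|^\alpha u(x)\to0$, and (i) holds by Proposition~\ref{prop:removable}. The alternatives exclude each other, because in case (ii) $u$ is unbounded near the origin.
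\end{proof}

\end{document}
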